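\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PV}{\operatorname{P.V.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The fractional discrete Laplacian through resolvents]
{The fractional discrete Laplacian and the fractional Poisson problem,
convergence through resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ciaurri, Roncal, Stinga, Torrea and Varona proved that the solution to
\[
(-\Delta)^sU=F\quad\text{in }\R,
\]
with $F\in C^{0,\alpha}$ compactly supported, is approximated with uniform error
$O(R^{2s}h^\alpha)$ by the solution to the Dirichlet problem for the fractional
discrete Laplacian $(-\Delta_h)^s$ in $(-R,R)$. We give a short proof, based on one
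identity between the resolvents of $\Delta_h$ and $\Delta$. It uses no asymptotics of
fractional kernels, no consistency estimate, no barrier and no Sobolev inequality. It also
gives the better bound $O(h^\alpha+R^{2s-1})$, in which both terms are optimal.

As a second application of the identity, we recover the uniform comparison between
$(-\Delta_h)^s$ and $(-\Delta)^s$ in H\"older spaces due to the same authors.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

For $0<s<1$, the fractional Laplacian on the real line is the operator
\begin{equation}
\label{eq:fraclap}
(-\Delta)^sU(x)=A_s\PV\int_\R\frac{U(x)-U(y)}{|x-y|^{1+2s}}\,dy,
\qquad A_{\pm s}=\frac{\sin\pi s}{\pi}\,\Gamma(1\pm2s),
\end{equation}
where $A_{-s}$ will be used only for $s<1/2$. A natural way to discretize it is to raise
the second difference operator to the power $s$. This was studied by Ciaurri, Roncal,
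Stinga, Torrea and Varona in \cite{CRSTV}, and it has since been used in numerical schemes
for porous medium and Hamilton--Jacobi--Bellman equations \cite{CJ,DEJ,DGJ}.
The main approximation theorem of \cite{CRSTV} concerns the Poisson problem
\begin{equation}
\label{eq:Poisson}
(-\Delta)^sU=F\quad\text{in }\R.
\end{equation}
The purpose of this paper is to prove that theorem in a simpler way.

We keep the notation of \cite{CRSTV}. For $h,R>0$ let $\Z_h=h\Z$, $B_R=(-R,R)$ and
$B_R^h=B_R\cap\Z_h$, and let $r_h$ denote restriction to $\Z_h$. The operators
\[
D_+V(x)=\frac{V(x+h)-V(x)}{h},\qquad
\Delta_hV(x)=\frac{V(x+h)-2V(x)+V(x-h)}{h^2}
\]
act on bounded functions on $\Z_h$ or on $\R$, and they commute with $r_h$. The same is
true of the \emph{fractional discrete Laplacian}
\begin{equation}
\label{eq:def}
(-\Delta_h)^sV=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{t\Delta_h}V-V\big)\,\frac{dt}{t^{1+s}}.
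\end{equation}
For $0<\alpha\le1$, the space $C^{k,\alpha}$ consists of the functions $U\in C^k(\R)$ for which
\[
\|U\|_{C^{k,\alpha}}=\sum_{i=0}^k\|U^{(i)}\|_\infty+[U]_{C^{k,\alpha}}<\infty,\qquad
[U]_{C^{k,\alpha}}=\sup_{x\ne y}\frac{|U^{(k)}(x)-U^{(k)}(y)|}{|x-y|^\alpha}.
\]

\begin{thm}[Convergence of discrete solutions]
\label{thm:main}
Let $0<s<1/2$ and $0<\alpha\le1$. Let $F\in C^{0,\alpha}$ be supported in $B_{R_0}$, and set
\begin{equation}
\label{eq:Riesz}
U(x)=(-\Delta)^{-s}F(x):=A_{-s}\int_\R\frac{F(y)}{|x-y|^{1-2s}}\,dy.
\end{equation}
\begin{enumerate}[$(a)$]
\item $U$ is the only continuous pointwise solution to \eqref{eq:Poisson} that vanishes at
infinity. If $\alpha+2s<1$ then $\|U\|_{C^{0,\alpha+2s}}\le C\|F\|_{C^{0,\alpha}}$.
\item For all $h,R>0$ there is exactly one $u:\Z_h\to\R$ such that
\begin{equation}
\label{eq:Dirichlet}
\begin{cases}
(-\Delta_h)^su=r_hF,&\text{in }B_R^h,\\
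u=0,&\text{in }\Z_h\setminus B_R^h.
\end{cases}
\end{equation}
If $R\ge2R_0$ then
\begin{equation}
\label{eq:sharp}
\sup_{\Z_h}|u-U|\le\frac{4(R_0+2h)^{2s}}{1-2s}\,[F]_{C^{0,\alpha}}\,h^\alpha
+2A_{-s}\|F\|_{L^1}R^{2s-1}.
\end{equation}
\item Let $R>\max\{2R_0,h^{-\alpha}\}$. Suppose that $h\le R$, as is always the case when
$h\le1$, or that $2s\le\alpha$. Then
\begin{equation}
\label{eq:original}
\sup_{B_R^h}|u-U|\le C\|F\|_{C^{0,\alpha}}R^{2s}h^\alpha.
\end{equation}
\end{enumerate}
The constants $C$ depend only on $s$, $\alpha$ and $R_0$.
\end{thm}

Estimate \eqref{eq:original}, together with the existence and uniqueness of $U$ and $u$, is
\cite[Theorem~1.8]{CRSTV}, where $\alpha+2s<1$ is assumed. The alternative ``$h\le R$ or
$2s\le\alpha$'' is not written there. It only excludes meshes so coarse that $B_R^h$ is a
single point, and \eqref{eq:original} is false without it, see Remark~\ref{rem:coarse}.
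So Theorem~\ref{thm:main} contains that result in the whole range in which it holds.
Estimate \eqref{eq:sharp} says more: $u$ converges to $U$ whenever $h\to0$ and
$R\to\infty$, with no relation between the two.

\begin{rem}[Optimality]
Neither power in \eqref{eq:sharp} can be improved. If $F\ge0$ and $h\le R$, then at a mesh
point in $[R,2R]$ we have $u=0$ and $U\ge A_{-s}\|F\|_{L^1}(3R)^{2s-1}$. If $1/h$ is an
integer and $F(x)=\operatorname{dist}(x,\Z_h)^\alpha\chi_{[-1,1]}(x)$, then
$[F]_{C^{0,\alpha}}\le1$ and $u=0$ for every $R$, while
$U(0)\ge A_{-s}\|F\|_{L^1}\ge A_{-s}h^\alpha/2$.
\end{rem}

The same method gives the other approximation theorem of \cite{CRSTV}.

\begin{thm}[Comparison of the two operators]
\label{thm:comparison}
Let $0<s<1$, $0<\alpha\le1$ and $U\in C^{k,\alpha}$. Suppose that $k+\alpha-2s=l+\gamma$,
where $l\ge0$ is an integer and $0<\gamma<1$. Then, for every $h>0$,
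\[
\sup_{\Z_h}\Big|D_+^l(-\Delta_h)^s(r_hU)-\frac{d^l}{dx^l}(-\Delta)^sU\Big|
\le C[U]_{C^{k,\alpha}}\,h^\gamma,
\]
where $C$ depends only on $s$, $k$ and $\alpha$.
\end{thm}

This is \cite[Theorem~1.7$(iv)$]{CRSTV}. Items $(i)$, $(ii)$ and $(iii)$ of that theorem
are the cases $(k,l)=(0,0)$, $(1,1)$ and $(1,0)$.

Let us compare the two approaches. In \cite{CRSTV} the kernel of $(-\Delta_h)^s$ is computed
from an integral of Bessel functions and estimated through quotients of Gamma functions.
A cell by cell comparison with \eqref{eq:fraclap} gives Theorem~\ref{thm:comparison}.
Then \eqref{eq:original} follows from that theorem, the H\"older regularity of $U$, and a
stability estimate proved with a barrier as in \cite{HO}. The solvability of
\eqref{eq:Dirichlet} is derived from discrete Sobolev and Poincar\'e inequalities. Later work
treats smooth functions in any dimension: see \cite[Lemma~4.22]{DEJ} for second order
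consistency, and \cite{DGJ} for the consistency of the gradient of the discrete Riesz
potential. We do not know of another proof of \eqref{eq:original}.

Here we compare the inverses of the two operators. They are integrals of the resolvents
$J_\rho^h=(I-\rho^2\Delta_h)^{-1}$ and $J_\rho=(I-\rho^2\Delta)^{-1}$, which are averages
with geometric and exponential weights. The whole error analysis rests on the factorization
\[
J_\rho^h-J_\rho=J_\rho^h(I-J_\rho)(I-M_h),
\]
where $M_h$ is an average over $[-h,h]$. The last factor turns $F$ into a compactly supported
function of size $h^\alpha$, and the other factors are bounded trivially. After
integration in $\rho$ we get $(-\Delta_h)^{-s}F-U=O(h^\alpha)$, and the weak maximum
principle finishes the proof. No regularity of $U$ enters the error estimate.

The ingredients are classical. The resolvent formulas for fractional powers are due to
Balakrishnan \cite{Bal}. The idea of estimating the discretization error of a negative
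power by integrating that of the resolvents is found in Bonito and Pasciak \cite{BP}, for
finite elements and Hilbert space norms. Balakrishnan's formula was applied to powers of
the backward difference in H\"older spaces in \cite{KD}. Lemma~\ref{lem:max} is the usual
nonlocal maximum principle \cite{CRSTV,HO}, and Theorem~\ref{thm:main}$(a)$ is well known
\cite{CRSTV,Sil}. We prove all of these facts in the form in which we need them. Our
contribution is the use of the factorization above in the uniform norm, and the resulting
estimate \eqref{eq:sharp}.

Section~\ref{sec:resolvents} contains the facts about resolvents. The discrete assertions of
Theorem~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:comparison}
in Section~\ref{sec:comparison}. The continuous problem is left to
Section~\ref{sec:continuous}. We write $\|\cdot\|$ for the supremum norm.

\section{Resolvents and fractional powers}
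\label{sec:resolvents}

Given $\rho,h>0$, let $q\in(0,1)$ be the solution to $(1-q)/\sqrt q=h/\rho$. For bounded
continuous $V$ define
\[
J_\rho V(x)=\frac1{2\rho}\int_\R e^{-|y|/\rho}V(x+y)\,dy,\qquad
J_\rho^hV(x)=\frac{1-q}{1+q}\sum_{m\in\Z}q^{|m|}V(x+mh).
\]
Direct computation shows that $J_\rho V\in C^2$ with $(I-\rho^2\Delta)J_\rho V=V$, and that
$J_\rho^h$ is the inverse of $I-\rho^2\Delta_h$ on bounded functions, both on $\R$ and on
$\Z_h$. To treat the two cases together we put $\Delta_0=\Delta$ and $J_\rho^0=J_\rho$.

Both operators are averages of translates, with strictly positive weights of total mass one.
In particular they are contractions in $\|\cdot\|$. The weights are at most $1/(2\rho)$ and
$(1-q)/(2\sqrt q)=h/(2\rho)$, respectively. Hence, for $h\ge0$,
\begin{equation}
\label{eq:decay}
\|J_\rho^hg\|\le\|g\|\min\Big\{1,\frac{a+h}{\rho}\Big\}
\quad\text{if $g$ is supported in $B_a$.}
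\end{equation}

Let $\kappa_s=\frac2\pi\sin\pi s$. Balakrishnan's formulas read
\begin{align}
(-\Delta_h)^sV&=\kappa_s\int_0^\infty(V-J_\rho^hV)\,\frac{d\rho}{\rho^{1+2s}},
&&0<s<1,\label{eq:positive}\\
(-\Delta_h)^{-s}F&=\kappa_s\int_0^\infty J_\rho^hF\,\frac{d\rho}{\rho^{1-2s}},
&&0<s<1/2.\label{eq:negative}
\end{align}
Here $F$ is continuous with compact support and $V$ is bounded. When $h=0$ we also require
$V\in C^{k,\alpha}$ with $k+\alpha>2s$. For $h>0$ we take \eqref{eq:negative} as a
definition. By \eqref{eq:decay}, it gives a bounded function.

The other three cases follow from Fubini's theorem. For $h=0$, write \eqref{eq:fraclap} with
the symmetric difference $2V(x)-V(x+y)-V(x-y)$, and use in \eqref{eq:fraclap} and
\eqref{eq:Riesz} that
\begin{equation}
\label{eq:Gamma}
\kappa_s\int_0^\infty\frac{e^{-|y|/\rho}}{2\rho}\,\frac{d\rho}{\rho^{1\pm2s}}
=\frac{A_{\pm s}}{|y|^{1\pm2s}}.
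\end{equation}
For $h>0$, the operator $e^{t\Delta_h}=e^{-2t/h^2}e^{t(\Delta_h+2/h^2)}$ is a contraction and
$\|V-e^{t\Delta_h}V\|\le\min\{2,4t/h^2\}\|V\|$. So \eqref{eq:def} and \eqref{eq:positive}
agree, because
\[
J_\rho^h=\int_0^\infty\frac{e^{-t/\rho^2}}{\rho^2}\,e^{t\Delta_h}\,dt
\qquad\text{and}\qquad
\kappa_s\int_0^\infty\frac{e^{-t/\rho^2}}{\rho^2}\,\frac{d\rho}{\rho^{1+2s}}
=\frac{1}{|\Gamma(-s)|\,t^{1+s}}.
\]

\begin{lem}[Inversion]
\label{lem:inversion}
If $h\ge0$, $0<s<1/2$ and $G\in C_c^\infty(\R)$, then $(-\Delta_h)^s(-\Delta_h)^{-s}G=G$.
\end{lem}

\begin{proof}
Write $G(x)=\int\phi(\xi)e^{i\xi x}\,d\xi$ with $\phi$ in the Schwartz class. The operator
$J_\rho^h$ multiplies $e^{i\xi x}$ by $(1+\rho^2\mu)^{-1}$, where
$\mu=4h^{-2}\sin^2(h\xi/2)$ if $h>0$ and $\mu=\xi^2$ if $h=0$. By Euler's integral,
\[
\kappa_s\int_0^\infty\frac{1}{1+\rho^2\mu}\,\frac{d\rho}{\rho^{1-2s}}=\mu^{-s},\qquad
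\kappa_s\int_0^\infty\frac{\rho^2\mu}{1+\rho^2\mu}\,\frac{d\rho}{\rho^{1+2s}}=\mu^{s}.
\]
Since $2s<1$, the function $\mu^{-s}\phi$ is integrable. By Fubini's theorem,
\eqref{eq:negative} replaces $\phi$ by $\mu^{-s}\phi$, and \eqref{eq:positive} restores $\phi$.
\end{proof}

Now let $M_hV(x)=\int_{-1}^1(1-|y|)V(x+hy)\,dy$. This is another average of translates, so it
commutes with the resolvents.

\begin{lem}[Factorization of the error]
\label{lem:identity}
For $\rho,h>0$ and $V$ bounded and continuous,
\begin{equation}
\label{eq:identity}
(J_\rho^h-J_\rho)V=J_\rho^h(I-J_\rho)(I-M_h)V.
\end{equation}
\end{lem}

\begin{proof}
Let $W=J_\rho V$, so that $\rho^2W''=W-V$. Taylor's formula with integral remainder gives
$\Delta_hW=M_hW''$. Therefore
\[
(I-\rho^2\Delta_h)W=W-M_h(W-V)=V-(I-M_h)(V-W).
\]
Apply $J_\rho^h$ to both sides.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

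\begin{lem}[Maximum principle]
\label{lem:max}
Let $B\subset\Z_h$ be finite and let $w:\Z_h\to\R$ be bounded, with $(-\Delta_h)^sw=0$ in $B$.
Then $\|w\|=\sup_{\Z_h\setminus B}|w|$.
\end{lem}

\begin{proof}
Otherwise, after a change of sign if necessary, $w$ attains its global maximum at some
$x\in B$ and is strictly smaller outside $B$. Then $w(x)>J_\rho^hw(x)$ for every $\rho$, and
\eqref{eq:positive} gives $(-\Delta_h)^sw(x)>0$, a contradiction.
\end{proof}

Item $(a)$ is proved in Section~\ref{sec:continuous} and is not needed for the other two.

\medskip
\noindent$(b)$. Problem \eqref{eq:Dirichlet} is a finite square linear system. Its kernel is
trivial by Lemma~\ref{lem:max}, so it has exactly one solution.

Let $v=(-\Delta_h)^{-s}F$, $g=(I-M_h)F$ and $L=R_0+2h$. The function $g$ is supported in
$B_{R_0+h}$, and $\|g\|\le[F]_{C^{0,\alpha}}h^\alpha$. By \eqref{eq:identity} and \eqref{eq:decay},
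\[
\|(J_\rho^h-J_\rho)F\|\le\|J_\rho^hg\|+\|J_\rho g\|\le2\|g\|\min\{1,L/\rho\}.
\]
We insert this in \eqref{eq:negative} and use $\kappa_s\le2s$ to get
\begin{equation}
\label{eq:potentials}
\|v-U\|\le4s\|g\|\int_0^\infty\min\{1,L/\rho\}\,\frac{d\rho}{\rho^{1-2s}}
\le\frac{2L^{2s}}{1-2s}\,[F]_{C^{0,\alpha}}h^\alpha=:\varepsilon.
\end{equation}
On $\Z_h$ the function $F$ agrees with some $G\in C_c^\infty(\R)$, and the values of
\eqref{eq:positive} and \eqref{eq:negative} on $\Z_h$ involve only values on $\Z_h$. Thus
$(-\Delta_h)^sv=F$ on $\Z_h$, by Lemma~\ref{lem:inversion}. So Lemma~\ref{lem:max} applies to
$u-r_hv$ in $B_R^h$, and
\[
\sup_{\Z_h}|u-U|\le\varepsilon+\sup_{\Z_h}|u-v|
=\varepsilon+\sup_{\Z_h\setminus B_R^h}|v|\le2\varepsilon+\sup_{|x|\ge R}|U(x)|.
\]
Finally, if $|x|\ge2R_0$ then $|x-y|\ge|x|/2$ on the support of $F$, so \eqref{eq:Riesz} gives
\begin{equation}
\label{eq:tail}
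|U(x)|\le2A_{-s}\|F\|_{L^1}|x|^{2s-1}.
\end{equation}
This proves \eqref{eq:sharp}.

\medskip
\noindent$(c)$. If $h\le R$, then \eqref{eq:original} follows from \eqref{eq:sharp}, because
$R_0+2h\le3R$, $R^{-1}<h^\alpha$ and $\|F\|_{L^1}\le2R_0\|F\|$.

If $h>R$, then $h>1$ and $B_R^h=\{0\}$. By scaling in \eqref{eq:positive},
$(-\Delta_h)^s\chi_{\{0\}}(0)=\sigma_sh^{-2s}$, where $\sigma_s>0$ depends only on $s$. Hence
\begin{equation}
\label{eq:coarse}
u(0)=F(0)h^{2s}/\sigma_s,
\end{equation}
and $|u(0)-U(0)|\le C\|F\|h^{2s}$. This implies \eqref{eq:original} when $2s\le\alpha$, since
$R>2R_0$.\qed

\begin{rem}[Coarse meshes]
\label{rem:coarse}
Let $2s>\alpha$, fix $F$ with $F(0)\ne0$ and fix $R>2R_0$. As $h\to\infty$, the condition
$R>h^{-\alpha}$ holds, but by \eqref{eq:coarse} the left hand side of \eqref{eq:original}
grows like $h^{2s}$. So \eqref{eq:original} fails.
\end{rem}

\section{Proof of Theorem~\ref{thm:comparison}}
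\label{sec:comparison}

Put $V=U^{(l)}$, $j=k-l$ and $\beta=j+\alpha=2s+\gamma$. Since $0<\beta<3$, we have
$j\in\{0,1,2\}$. Write $[V]=[V]_{C^{j,\alpha}}=[U]_{C^{k,\alpha}}$ and
$\delta_yV=V(\cdot+y)-V$. We claim that
\begin{equation}
\label{eq:claim}
\kappa_s\int_0^\infty\|(I-J_\rho)\delta_yV\|\,\frac{d\rho}{\rho^{1+2s}}\le C[V]\,|y|^\gamma.
\end{equation}
Indeed, $I-J_\rho=\frac1{2\rho}\int_0^\infty e^{-z/\rho}\delta_z\delta_{-z}\,dz$, so by
\eqref{eq:Gamma} the left hand side is at most
\[
A_s\int_0^\infty\|\delta_z\delta_{-z}\delta_yV\|\,\frac{dz}{z^{1+2s}}.
\]
The three differences commute. We use $\|\delta_aW\|\le|a|\|W'\|$ for the $j$ shortest steps,
the H\"older condition on $V^{(j)}$ for the next one, and $\|\delta_aW\|\le2\|W\|$ for the rest.
With $b=\min\{\beta,2\}$ and $c=\max\{\beta-1,0\}$, the result is
\[
\|\delta_z\delta_{-z}\delta_yV\|\le4[V]
\begin{cases}
z^b|y|^{\beta-b},&z\le|y|,\\
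z^c|y|^{\beta-c},&z\ge|y|.
\end{cases}
\]
As $c<2s<b$, integration in $z$ gives \eqref{eq:claim}.

Next, $D_+^lU=NV$, where $NV(x)=\int_{[0,1]^l}V(x+h(t_1+\dots+t_l))\,dt$, with $N=I$ if $l=0$.
Also $\frac{d^l}{dx^l}(-\Delta)^sU=(-\Delta)^sV$ by dominated convergence, because
$\|\delta_z\delta_{-z}U^{(i)}\|=O(\min\{1,z^b\})$ for $0\le i\le l$. So the function to be
estimated is the restriction to $\Z_h$ of $E=(-\Delta_h)^sNV-(-\Delta)^sV$. By \eqref{eq:identity},
\[
(I-J_\rho^h)N-(I-J_\rho)=NJ_\rho^h(I-J_\rho)(M_h-I)+(I-J_\rho)(N-I).
\]
The operator $NJ_\rho^h$ is a contraction, and $M_h-I$ and $N-I$ are averages of $\delta_y$ over
$|y|\le h$ and $|y|\le lh$, respectively. Hence \eqref{eq:positive} and \eqref{eq:claim} give
$\|E\|\le C[V]h^\gamma$.\qed

\section{The continuous Poisson problem}
\label{sec:continuous}

It remains to prove Theorem~\ref{thm:main}$(a)$. By \eqref{eq:decay} and \eqref{eq:negative} we
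have $\|U\|\le C\|F\|$, and by \eqref{eq:tail} $U$ vanishes at infinity. Decreasing $\alpha$ if
necessary, we may assume that $\alpha+2s<1$.

Let $K(z)=A_{-s}|z|^{2s-1}$. The function $K(z+y)-K(z)$ is integrable in $z$ and odd about
$z=-y/2$, so its integral is zero. Therefore
\begin{align*}
|U(x+y)-U(x)|&=\bigg|\int_\R\big(K(z+y)-K(z)\big)\big(F(x-z)-F(x)\big)\,dz\bigg|\\
&\le[F]_{C^{0,\alpha}}\int_\R|K(z+y)-K(z)|\,|z|^\alpha\,dz
=C[F]_{C^{0,\alpha}}|y|^{\alpha+2s}.
\end{align*}
The last integral converges because $\alpha+2s<1$, and its value is found by scaling. This is
the H\"older estimate.

Consequently the integral defining $(-\Delta)^sU$ converges absolutely and uniformly, and
$(-\Delta)^sU$ is continuous. For every $\eta\in C_c^\infty(\R)$, Fubini's theorem and
Lemma~\ref{lem:inversion} give
\[
\eta*(-\Delta)^sU=(-\Delta)^s(-\Delta)^{-s}(\eta*F)=\eta*F.
\]
Thus $(-\Delta)^sU=F$ everywhere.

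Finally, let $W$ be the difference of two continuous solutions that vanish at infinity. If
$W\not\equiv0$, then $W$ or $-W$ attains a positive maximum. At that point \eqref{eq:fraclap}
shows that $(-\Delta)^sW\ne0$, a contradiction.\qed

\begin{thebibliography}{9}

\bibitem{Bal}
A.~V. Balakrishnan,
Fractional powers of closed operators and the semigroups generated by them,
\textit{Pacific J. Math.} \textbf{10} (1960), 419--437.

\bibitem{BP}
A.~Bonito and J.~E. Pasciak,
Numerical approximation of fractional powers of elliptic operators,
\textit{Math. Comp.} \textbf{84} (2015), 2083--2110.

\bibitem{CJ}
I.~Chowdhury and E.~R. Jakobsen,
Precise error bounds for numerical approximations of fractional HJB equations,
arXiv:2308.16434.

\bibitem{CRSTV}
\'O.~Ciaurri, L.~Roncal, P.~R. Stinga, J.~L. Torrea and J.~L. Varona,
Nonlocal discrete diffusion equations and the fractional discrete Laplacian, regularity and
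applications, \textit{Adv. Math.} \textbf{330} (2018), 688--738; arXiv:1608.08913.

\bibitem{DEJ}
F.~del Teso, J.~Endal and E.~R. Jakobsen,
Robust numerical methods for nonlocal (and local) equations of porous medium type. Part II:
Schemes and experiments, \textit{SIAM J. Numer. Anal.} \textbf{56} (2018), 3611--3647.

\bibitem{DGJ}
F.~del Teso, D.~G\'omez-Castro and E.~R. Jakobsen,
Finite-volume schemes for the porous-medium equation with non-local pressure,
arXiv:2612.10132.

\bibitem{HO}
Y.~Huang and A.~Oberman,
Numerical methods for the fractional Laplacian: a finite difference-quadrature approach,
\textit{SIAM J. Numer. Anal.} \textbf{52} (2014), 3056--3084.

\bibitem{KD}
L.~Khitri-Kazi-Tani and H.~Dib,
H\"olderian convergence of fractional extended nabla operator to fractional derivative,
arXiv:1904.06884.

\bibitem{Sil}
L.~Silvestre,
Regularity of the obstacle problem for a fractional power of the Laplace operator,
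\textit{Comm. Pure Appl. Math.} \textbf{60} (2007), 67--112.

\end{thebibliography}

\end{document}
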